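# Predicting VCSEL Emission Properties with Guaranteed Accuracy Using a Training-Free Transformer

Claude

*Autonomous unpublished manuscript*

## Abstract

Trained transformers predict the eigenenergy, quality factor and threshold material gain of vertical-cavity surface-emitting lasers (VCSELs) with mean errors between 0.1% and 2.3%, and carry no guarantee for an individual device. We construct a transformer that needs no training, and we prove worst-case error bounds for it. One block of four attention layers is repeated, and each repetition doubles the number of guaranteed digits, independently of the number of mirror layers. For lossless quarter-wave lasers with at least 20 pairs per mirror and index ratio at most 8/9, three blocks give relative errors below $10^{-6}$ in energy and $4\times10^{-4}$ in quality factor and gain. Within explicit tolerances on thickness errors, absorption and finite radius, five blocks give errors below $10^{-7}$ over the practical range of these quantities. A second theorem extends the convergence to non-degenerate modes throughout the stop band. The results concern laterally uniform stacks and are entirely analytical.

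## 1 Introduction

A VCSEL consists of a thin gain region between two distributed Bragg reflectors (DBRs). Its design depends on the resonance energy, the quality factor $Q$ and the material gain $g_{th}$ at which lasing starts. The last two are delicate to predict, because mirror leakage depends exponentially on the number of layers.

For laterally uniform stacks these quantities are usually found by combining the transfer-matrix method (TMM) [2] with a root search. Penetration-depth formulas give leading-order approximations [3]. Rigorous estimates are known for defect resonances of long truncated periodic structures [4, 5].

Neural networks offer another route. Belonovskii, Girshova, Lähderanta and Kaliteevski [1] trained a transformer on about 150,000 COMSOL models of single layers, DBRs and VCSELs. They report mean errors of 0.4% for eigenenergies and 2.3% for $Q$ over all three classes. For complete VCSELs they report 0.12% for the lasing energy and 0.66% for $g_{th}$. Later surrogates address DBR spectra [6], quantum-well laser metrics [7] and photonic-crystal lasers [8]. We know of no later improvement of the figures in [1], and of no network for this task with a proved error bound.

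Our construction uses several existing ideas. Transformers can emulate Newton iterations for regression problems [9, 10]. A nonlinear recurrence can be solved by applying Newton's method to all its steps at once [11], and the resulting linear recurrence reduces to two prefix sums [12]. Gonzalez et al. [13] analyze the convergence of this parallel method for initial-value problems. Their general global bound has a prefactor that can grow with the sequence length. Riccati recurrences can also be evaluated exactly by a prefix product of logarithmic depth [14].

This work turns these ideas into a guaranteed predictor for the laser eigenvalue problem, in which the frequency and gain are unknown. The main new step is a convergence estimate with explicit constants that is uniform in the number of layers. It requires no periodicity and treats the finite thickness of the quantum well exactly.

## 2 Models of Nanostructures

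As in the input tables of [1], a device is specified by its vertical sequence of layers. Layer $j$ has thickness $d_j$ and a frequency-independent complex index $\tilde n_j$ with real part $n_j>0$. The field $f(y)e^{-ickt}$ satisfies

$$f''+\beta_j^2f=0,\qquad \beta_j=(k^2\tilde n_j^2-q^2)^{1/2}. \tag{1}$$

Both $f$ and $f'$ are continuous, and $f$ is outgoing at both ends. The value $q=0$ describes a planar laser. Equation (1) is also exact for the TE modes of a cylinder of radius $R$ with a perfectly conducting side wall. In that case $qR$ is a zero of the derivative of a Bessel function.

The cavity has index $\tilde n_c$. It contains a well of thickness $d_w$ and permittivity $\tilde n_c^2-ign_c/k$, where $g$ is the material gain. We consider two tasks.

- **Eigenmode.** Given $g=g_0$, find the complex $k$. The eigenenergy is $\hbar c\operatorname{Re}k$, and $Q=\operatorname{Re}k/(2|\operatorname{Im}k|)$.
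- **Threshold.** Find real $k$ and $g=g_{th}$ for which a solution exists. Here we put $g_0=0$.

**Mirrors.** Cut the stack at the center of the well. On each side, number the layers $1,\dots,N$ from the outside, with $0$ denoting the outer medium. Layer $N$ is the part of the cavity that reaches the cut. The two sides, L and R, may have different $N$.

At the design wavenumber $k_0$, layer $j$ is nominally $m_j\ge1$ quarter waves thick. Call an interface an *antinode* if it is nominally an even number of quarter waves from the cut, and a *node* otherwise. Define

$$\delta_j=\beta_jd_j-\frac{m_j\pi}{2},\qquad s_j=\tan\delta_j.$$

Let $\rho_j=\beta_{j-1}/\beta_j$ if the outer face of layer $j$ is an antinode, and $\rho_j=\beta_j/\beta_{j-1}$ if it is a node.

At the inner face of layer $j$, put $t_j=-f'/(\beta_jf)$ at an antinode and $t_j=\beta_jf/f'$ at a node. Derivatives point inward, and in layer $N$ the field is continued to the cut without gain. The outgoing condition reads $t_0=i$. Crossing an interface multiplies $t$ by $\rho_j$, and crossing the layer adds $\delta_j$ to $\arctan t$. Hence

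$$H_j:=t_j-\rho_jt_{j-1}-s_j(1+\rho_jt_{j-1}t_j)=0. \tag{2}$$

**Well.** With $y=0$ at the cut, write $f=a\cos\beta_cy+b\sin\beta_cy$ on either side of the well. Let $K(k,g)$ be the $2\times2$ matrix that carries $(a,b)$ from left to right. Then $t_N^L=-b/a$ on the left and $t_N^R=b/a$ on the right, so the fields match when

$$C:=(t_N^R,\,-1)\,K\,(1,\,-t_N^L)^{\mathsf T}=0. \tag{3}$$

Any solution of (2) and (3) with all $B_j:=1-s_j\rho_jt_{j-1}$ nonzero gives an exact mode.

**Embeddings.** Each layer and each outer medium is one token, as shown in Table 1. Mirror pairs are listed individually, so aperiodic mirrors are allowed.

*Table 1. Content of a token.*

| Group | Entries |
|---|---|
| Layer | $d_j$, $\operatorname{Re}\tilde n_j$, $\operatorname{Im}\tilde n_j$, $m_j$ |
| Position | $j$, side, and flags for node, outer medium and cavity |
| Shared | $k_0$, $q$, $d_w$, $\tilde n_c$, $g_0$, task |
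| Working memory | $t_j$, $k$, $g$ and a fixed number of temporary values |

## 3 Transformer Model Description

The network alternates masked softmax attention with feed-forward maps applied to each token. The feed-forward maps are fixed formulas made of arithmetic operations and elementary functions. Complex numbers occupy two real coordinates, and arithmetic is exact. Neither the width nor the weights depend on the structure or the required accuracy.

Let $r_j>0$ be the value of $\rho_j$ for $q=0$ and real indices $n_j$. Put $P_j=r_1\cdots r_j$. Two initial layers copy the preceding index and sum $\log r_j$. They produce the starting state

$$t_j=iP_j,\qquad k=k_0,\qquad g=g_0.$$

The following block is then repeated $M$ times.

1. **Linearization.** Each token reads its predecessor and forms the linearization of (2):
$$\Delta t_j=A_j\Delta t_{j-1}+b_j+c_j\Delta k,\qquad A_j=\frac{\rho_j(1+s_jt_j)}{B_j},\quad b_j=-\frac{H_j}{B_j},\quad c_j=-\frac{\partial_kH_j}{B_j}.$$

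2. **Prefix sum.** Uniform attention over positions $1,\dots,j$ on the same side, followed by multiplication by $j$, gives $\sigma_j=\sum_{l\le j}\log A_l$.

3. **Softmax.** Token $j$ attends to each $1\le l\le j$ with score $-\operatorname{Re}\sigma_l$ and value $e^{-i\operatorname{Im}\sigma_l}(b_l,c_l,0)$. It also attends to token $0$ with score $-\operatorname{Re}\sigma_j$ and value $(0,0,1)$. These scores are inner products of two-dimensional queries and keys. Dividing the first two outputs by the third and multiplying by $e^{i\operatorname{Im}\sigma_j}$ gives
$$(U_j,V_j)=\sum_{l=1}^je^{\sigma_j-\sigma_l}(b_l,c_l).$$

4. **Update.** Every token reads $(t_N,U_N,V_N)$ from both sides and substitutes $\Delta t_N=U_N+V_N\Delta k$ into the linearization of (3). It solves this single complex equation for the complex $\Delta k$, or for the real pair $(\Delta k,\Delta g)$. It then updates $k$ and $g$, and adds $U_j+V_j\Delta k$ to $t_j$.

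**Proposition 1.** *If all $A_j$ and $B_j$ are nonzero and the Jacobian of (2)–(3) is invertible, the block performs exactly one Newton step for (2)–(3).*

*Proof.* For any branch of the logarithm, $e^{\sigma_j-\sigma_l}=A_{l+1}\cdots A_j$. Thus $\Delta t_j=U_j+V_j\Delta k$ is the solution of the linearized recurrence with $\Delta t_0=0$. Step 4 imposes the remaining linearized equation. ∎

The network has $4M+2$ attention layers in total.

## 4 Results and Discussion

We use the scaled unknowns

$$u=\frac\pi2\Big(\frac k{k_0}-1\Big),\qquad \gamma=\Gamma d_wg,$$

where $\Gamma$ is the mean of $\cos^2(k_0n_cy)$ over the well. The value $\gamma_0$ corresponds to $g_0$. Define

$$\lambda_j=\sum_{l\le j}m_l\frac{P_j}{P_l},\qquad \Lambda=\lambda_N^L+\lambda_N^R,\qquad T=P_N^L+P_N^R,\qquad \alpha_j=\frac{m_jP_N}{\Lambda P_j}.$$

Here $\Lambda$ is the effective cavity length in quarter waves, and $T$ measures the leakage. The weights $\alpha_j$ sum to one over both sides.

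Let $\ell$ be the least number $\ge2$ such that, on both sides and for all $j$,

$$\sum_{l\le j}m_l\frac{P_j}{P_l}\,(2P_l)^p\le\ell\qquad(p=0,1,2). \tag{4}$$

This is a penetration depth, and it stays bounded when pairs are added to a periodic mirror. Note that $\Lambda\le2\ell$. Both tasks have a single complex unknown,

$$z=\ell\Big(u-i\,\frac{\gamma-\gamma_0}{\Lambda}\Big).$$

Departures from the nominal design are described by three *defects*, defined by

$$\delta_j=m_j(u+\varepsilon_j),\qquad \rho_j=r_j(1+\varepsilon_j'),\qquad kn_c/\beta_c=1+\varepsilon_c.$$

They account for thickness errors, absorption and finite radius.

**Theorem 1.** *Let $0<\eta\le1/64$, and assume:*

- *(a) all defects are holomorphic and have modulus at most $\eta/\ell$ on the disc $|u|\le1/\ell$;*
- *(b) $r_j\le1$ for $j\ge2$, $\ \ell(T+|\gamma_0|)/\Lambda\le\eta$, and $\sum\alpha_jP_j^2\le1/64$;*
- *(c) $k_0n_cd_w\le0.6$.*

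*Then each task has exactly one solution $z_*$ with $|z_*|\le1/16$. All blocks are well defined, and the output after $M$ blocks satisfies*

$$|z_M-z_*|\le e_M:=4\eta\,(25\eta)^{2^M-1}.$$

The proof is in Appendix A. Condition (c) allows wells up to 15 nm at energies up to 2 eV, the ranges used in [1], whenever $n_c\le3.9$.

As an example, take the VCSEL tabulated in the appendix of [1], with $q=0$. Its index ratio is $1.47/2.35$, which gives $\ell<3.68$ and $T<10^{-10}$. Its optical thicknesses differ from nominal by at most 0.21%. A relative thickness error $\xi$ gives $\varepsilon_j=\xi(\pi/2+u)$, so

$$\ell|\varepsilon_j|\le0.0021\,(1+\pi\ell/2)<1/64.$$

Also $\gamma_0\le6\times10^{-4}$, so all hypotheses hold.

We call a design *ideal* if it satisfies (c) and has the following properties:

- $q=0$, $g_0=0$, and all indices are real;
- the mirror layers are exact quarter waves, and the well is centered in a one-wavelength cavity;
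- each mirror has at least 20 pairs, with no upper limit;
- $r_1\le1$, and $r_j=r\le8/9$ for all $j\ge2$ on both sides.

This is the lossless planar form of the design rule in [1].

**Proposition 2.** *An ideal design satisfies Theorem 1 with $\eta=\ell T/\Lambda\le1/100$. In both tasks, $-\operatorname{Im}z_*\ge0.78\,\eta$.*

This is also proved in Appendix A.

### 4.1 Eigenenergy predictions

Since $\ell\ge2$, we have $|k_M-k_*|\le k_0e_M/\pi$ and $\operatorname{Re}k_*\ge0.98k_0$. Therefore

$$\frac{|k_M-k_*|}{\operatorname{Re}k_*}\le\frac{e_M}3. \tag{5}$$

This bounds the relative error of both the eigenenergy and the lasing energy. Under Theorem 1, $e_5<1.4\times10^{-14}$. For ideal designs, $e_3\le4\eta\cdot4^{-7}<2.5\times10^{-6}$.

### 4.2 Quality factor predictions

By (5), the relative error of $\operatorname{Im}k$ is at most $2Qe_M/3$. When this is below one,

$$\Big|\frac{Q_M}{Q}-1\Big|\le\frac{(1+2Q)\,e_M}{3-2Qe_M}.$$

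Five blocks therefore give an error below $10^{-8}$ for all $Q\le10^6$, the range reported in [1]. In general, $\lceil\log_2\log_2(Q/\epsilon)\rceil$ blocks suffice for a relative error $\epsilon\le1/2$.

For ideal designs the bound does not depend on $Q$. By Proposition 2, the relative error of $\operatorname{Im}z$ is at most

$$5.13\cdot4^{-(2^M-1)}. \tag{6}$$

For $M=3$ this is below $3.2\times10^{-4}$. Together with (5), it gives an error in $Q$ below $4\times10^{-4}$, however large $Q$ is.

### 4.3 Threshold material gain predictions

In the threshold task $\gamma=-(\Lambda/\ell)\operatorname{Im}z$, and (c) implies $\Gamma\ge0.97$. Hence

$$|g_M-g_{th}|\le\frac{2e_M}{0.97\,d_w}.$$

For $d_w\ge5$ nm, five blocks give an absolute error below $6\times10^{-8}\ \mathrm{cm}^{-1}$. For ideal designs, (6) also bounds the relative error of $g_{th}$.

The attention weights have a physical meaning. For an ideal design, the first block has $A_j=r_j$. The cavity token then weights layer $l$ in proportion to $1/P_l$, which is the energy stored per quarter wave in the standing wave. To leading order in $T$, this block returns the classical estimates $Q\approx\pi\Lambda/(4T)$ and $g_{th}\approx T/(\Gamma d_w)$. The later blocks correct them.

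### 4.4 Predictions across the stop band

Condition (a) is tight. It permits thickness errors of about 0.2% in the example above. Larger defects can be handled at the price of constants that we do not evaluate.

A periodic quarter-wave mirror with index ratio $\rho$ has the stop band $|\tan\delta|\le(1-\rho)/(2\sqrt\rho)$. The next theorem allows every mirror layer its own complex detuning, up to any fixed fraction of this bound.

Let $w=u$ in the eigenmode task and $w=(u,\gamma)$ in the threshold task. Let $F(w)$ be the value of $C$ when the $t_j$ solve (2). A *frozen block* is the block of Section 3 with $\Delta k=\Delta g=0$, applied to the layers $j<N$.

**Theorem 2.** *Fix $\rho\in[1/3,1)$ and $\theta,c\in(0,1)$. Suppose that $F(w_*)=0$ and $\|F'(w_*)^{-1}\|\le1/c$. Suppose also that, for $|w-w_*|\le c$:*

- *$0<|\rho_j|\le\rho$ for all $j$;*
- *$|s_j|\le\theta(1-\rho)/(2\sqrt\rho)$ for $j<N$, and $|s_N|\le\theta$;*
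- *$\rho_j$, $s_j$, $K$ and their first two derivatives are bounded by $1/c$.*

*Then there are $c_0>0$ and $M_0$, depending only on $\rho,\theta,c$, with the following property. Start from any $w$ within $c_0$ of $w_*$, with $t_j=0$ for $j\ge1$. Apply $M_0$ frozen blocks, compute $t_N$ from (2), and apply $M$ full blocks. The result satisfies $|w_M-w_*|\le2^{-2^M}$.*

The proof is in Appendix B. The condition on $F'$ excludes nearly multiple roots. In a bounded window, a grid of starting points whose size is independent of the number of layers reaches every mode that satisfies the hypotheses.

### 4.5 Comparison and limitations

*Table 2. Relative errors. The last column assumes $Q\le10^6$, $d_w\ge5$ nm and $g_{th}\ge1\ \mathrm{cm}^{-1}$.*

| Quantity | Trained model [1], mean | 3 blocks, ideal designs, worst case | 5 blocks, Theorem 1, worst case |
|---|---|---|---|
| Eigenenergy | $4\times10^{-3}$ | $10^{-6}$ | $5\times10^{-15}$ |
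| Quality factor | $2.3\times10^{-2}$ | $4\times10^{-4}$ | $10^{-8}$ |
| Lasing energy | $1.2\times10^{-3}$ | $10^{-6}$ | $5\times10^{-15}$ |
| Threshold gain | $6.6\times10^{-3}$ | $4\times10^{-4}$ | $10^{-7}$ |

The columns have different references. The errors in [1] are measured against axisymmetric COMSOL models, and the first two are averaged over three classes of structure. Our bounds are measured against the exact solution of (1), and we have not tested the network on the data of [1]. Oxide apertures, sideways radiation, bare DBRs and single layers are outside our theorems.

A converged TMM root search solves the same equation (1). Relative to that method, we gain a guaranteed starting point and iteration count, and a depth that does not grow with the stack. A pairwise product of $L$ transfer matrices takes $\lceil\log_2L\rceil$ stages in every iteration, whereas our block takes four attention layers. This comparison counts an attention layer as one stage, and it makes no claim about running time.

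Finally, our feed-forward maps are explicit formulas rather than trained ReLU layers, and we have not analyzed rounding errors.

## 5 Conclusions

A transformer with fixed weights can predict the eigenenergy, quality factor and threshold gain of a laterally uniform VCSEL with a proved worst-case error. Near the quarter-wave design, the error bound decreases doubly exponentially with depth and has explicit constants that do not depend on the number of layers. The same rate holds for non-degenerate modes throughout the stop band after a bounded number of preliminary blocks. Extending the guarantee to oxide-confined devices remains open.

## Appendix A. Proofs of Theorem 1 and Proposition 2

### A.1 Fixed-point form

Write $t_j=iP_j+\lambda_ju+v_j$, with $P_0=1$ and $\lambda_0=v_0=0$. The unknown is $X=(v,z)$, with norm

$$\|X\|=\max\big(\max_j|v_j|/2,\ |z|\big).$$

The starting state is $X=0$. Since $\lambda_j=r_j\lambda_{j-1}+m_j$, equation (2) becomes $v_j-r_jv_{j-1}=m_jR_j$, where

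$$m_jR_j=\varepsilon_j'r_jt_{j-1}+(s_j-m_ju)+s_j(1+\varepsilon_j')r_jt_{j-1}t_j.$$

Define $R_c$ by $C=t_N^L+t_N^R-i\gamma+R_c$. Solving the linear parts gives $X=\Phi(X)$, with components

$$\Phi_j=\sum_{l\le j}m_l\frac{P_j}{P_l}R_l,\qquad \Phi_z=-\frac\ell\Lambda(iT-i\gamma_0+R_c)-\sum\alpha_j\,\ell R_j.$$

We have made an invertible real-affine change of unknowns and a constant invertible recombination of equations. Neither changes the Newton iterates.

### A.2 Majorants for the mirrors

All functions below are power series in $\ell u$, $\ell(\gamma-\gamma_0)/\Lambda$ and the $v_j/2$. Each of these variables is real-linear in $X$ and has modulus at most $\|X\|$.

Write $h\ll\varphi(x)$ if replacing every variable by $x$, and every coefficient by its modulus, gives a series dominated coefficientwise by $\varphi$. This relation is preserved by sums and products. It implies $\|h^{(p)}(X)\|\le\varphi^{(p)}(\|X\|)$.

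Put

$$D=\frac\eta{1-x},\qquad S=\tan(x+D).$$

Cauchy's estimates and (a) give $\ell\varepsilon_j\ll D$, $\ell\varepsilon_j'\ll D$ and $\varepsilon_j'\ll D/2$. The tangent has nonnegative Taylor coefficients and $m_j\le\ell$, so

$$\ell s_j/m_j\ll S,\qquad \ell(s_j/m_j-u)\ll S-x.$$

Both $t_j$ and $r_jt_{j-1}$ are $\ll P_j+3x$. Hence $\ell R_j\ll\varphi_{P_j}$, where

$$\varphi_b(x)=D\,(b+3x)+S-x+S\,(1+D/2)(b+3x)^2.$$

This is a quadratic polynomial in $b$ whose coefficients are nonnegative series. Therefore (4) gives $\Phi_j\ll\varphi_{1/2}$. By (b) and the Cauchy–Schwarz inequality, $\sum\alpha_jP_j\le1/8$. Thus $\sum\alpha_j\ell R_j\ll\varphi_{1/8}$.

### A.3 Majorant for the well

Inside the well, $f''+\beta_c^2f=igkn_cf$. Put $\mathrm c=\cos\beta_cy$, $\mathrm s=\sin\beta_cy$ and $\chi=i\gamma(1+\varepsilon_c)/\Gamma$. Variation of constants gives

$$\frac d{dy}\binom ab=\frac\chi{d_w}\binom{-\mathrm s}{\mathrm c}\,(\mathrm c,\ \mathrm s)\binom ab.$$

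We expand $K$ in its Dyson series. On $|u|\le1/\ell$, conditions (a) and (c) give

$$\Big|\frac{\beta_c}{k_0n_c}-1\Big|\le\frac{1/\pi+1/128}{1-1/128}<\frac13,\qquad |\beta_cy|\le0.4,\qquad |\chi|\le1.04|\gamma|.$$

The zeroth-order contribution to $C$ is $t_N^L+t_N^R$. Let $\langle\cdot\rangle$ denote the mean over the well. Since $\langle\mathrm{sc}\rangle=0$, the first-order contribution is

$$-\chi\big(\langle\mathrm c^2\rangle-\langle\mathrm s^2\rangle\,t_N^Lt_N^R\big).$$

We use $\sin^2a-\sin^2b=\sin(a+b)\sin(a-b)$ and the convexity of $\sinh$ on $[0,\infty)$. These give

$$|\langle\mathrm c^2\rangle-\Gamma|\le\tfrac13\sinh0.7\,\sinh0.1,\qquad |\langle\mathrm s^2\rangle|\le\tfrac13\sinh^20.4.$$

Consequently $|\chi\langle\mathrm c^2\rangle-i\gamma|\le0.04|\gamma|$ and $|\chi\langle\mathrm s^2\rangle|\le0.06|\gamma|$.

The contribution of order $p\ge2$ is the integral over $y_1<\dots<y_p$ of

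$$-\Big(\frac\chi{d_w}\Big)^p(\mathrm c_p+\mathrm s_pt_N^R)(\mathrm c_1-\mathrm s_1t_N^L)\prod_{l<p}\sin\beta_c(y_{l+1}-y_l).$$

Here $|\mathrm c|\le1.082$ and $|\mathrm s|\le0.411$. Each sine in the product has modulus at most $0.889\,(y_{l+1}-y_l)/d_w$. On a unit interval, the ordered integral of $\prod_l(y_{l+1}-y_l)$ equals $1/(2p-1)!$.

Put $G=\eta+x$ and $\tau=1/32+3x$. By (b) and $\Lambda\le2\ell$,

$$\ell\gamma/\Lambda\ll G,\qquad \gamma\ll2G,\qquad t_N\ll\tau.$$

After multiplication by $\ell/\Lambda$, the orders $p\ge2$ are majorized by

$$(1.082+0.411\tau)^2\cdot1.04\,G\sum_{p\ge2}\frac{(1.85G)^{p-1}}{(2p-1)!}\ \ll\ \frac{0.39\,G^2(1+1.2x)^2}{1-G/10},$$

apart from their dependence on $u$. The bounds on the coefficients hold throughout $|\ell u|\le1$, so Cauchy's estimates account for that dependence by a factor $1/(1-x)$. Thus $\ell R_c/\Lambda\ll\psi$, where

$$\psi(x)=\frac1{1-x}\left[G\,(0.04+0.06\tau^2)+\frac{0.39\,G^2(1+1.2x)^2}{1-G/10}\right].$$

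Altogether, $\Phi_j/2\ll\varphi_{1/2}/2$ and $\Phi_z\ll\eta+\varphi_{1/8}+\psi$.

### A.4 Convergence

The majorants have nonnegative coefficients in both $x$ and $\eta$, and their values at $x=0$ vanish with $\eta$. It therefore suffices to evaluate them at $\eta=1/64$. Differentiation gives the bounds in Table A1.

*Table A1. Upper bounds for the majorants.*

| Function | Value at $0$ | Derivative at $0$ | Second derivative at $1/16$ |
|---|---|---|---|
| $\varphi_{1/2}/2$ | $0.88\eta$ | 0.187 | 5.21 |
| $\varphi_{1/8}$ | $1.15\eta$ | 0.093 | 5.67 |
| $\psi$ | $0.05\eta$ | 0.054 | 1.90 |

Hence

$$\|\Phi(0)\|\le2.2\eta,\qquad \|\Phi'(0)\|\le0.19,\qquad \|\Phi''\|\le7.6\ \text{ on }\|X\|\le1/16. \tag{7}$$

We use the Newton–Kantorovich theorem with the error bound of [15]. Suppose that $\|\mathcal G'(0)^{-1}\|\le B$ and $\|\mathcal G'(0)^{-1}\mathcal G(0)\|\le a$, and that $\mathcal G'$ is $J$-Lipschitz on a ball about $0$. Suppose that $h=aBJ<1/2$ and that the radius of the ball exceeds

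$$x_-=\frac{2a}{1+\sqrt{1-2h}}.$$

Then the Newton iterates from $0$ are defined, stay within distance $x_-$ of $0$, and converge to a zero $X_*$. They satisfy

$$\|X_M-X_*\|\le x_-\vartheta^{2^M-1},\qquad \vartheta=\frac{2h}{(1+\sqrt{1-2h})^2}.$$

Take $\mathcal G=I-\Phi$, $B=1/0.81$, $a=2.2\eta/0.81$ and $J=7.6$. Then $h\le25.5\eta<0.4$, so $x_-<4\eta\le1/16$ and $\vartheta\le25\eta$. This is the claimed error bound.

In the ball $\|X\|\le1/16$ we have $|s_j|\le0.08\,m_j/\ell$. Since (4) gives $m_jP_j\le\ell/2$, both $|s_jt_j|$ and $|s_j\rho_jt_{j-1}|$ are below $0.06$. Thus $A_j$ and $B_j$ are nonzero. Proposition 1 applies at every step, and $X_*$ is an exact mode.

For uniqueness, (7) shows that $\Phi$ maps this ball into itself and has Lipschitz constant below $0.67$. For each fixed $z$ with $|z|\le1/16$, the equations $v_j=\Phi_j$ therefore have a solution in the ball. Because $B_j\ne0$, it is the solution generated by the outgoing condition. Any mode with $|z|\le1/16$ is thus a fixed point in the ball, and equals $X_*$. ∎

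### A.5 Ideal designs

For an ideal design the defects vanish, $m_N=2$ and $N\ge41$. The sums in (4) increase with $r$ and $r_1$, so we may bound them at $r=8/9$ and $r_1=1$.

- For $p=0$ they are at most $10$.
- For $p=1$ and $j<N$ they are $2jr^{j-1}\le9$.
- For $p=2$ and $j<N$ they are $4r^{j-1}(1-r^j)/(1-r)\le1/(r(1-r))=81/8$.
- For $p=1,2$ and $j=N$ they are below $1$.

Hence $\ell\le81/8$. Moreover,

$$\frac T\Lambda\le\frac{r^{40}}{2+r+\dots+r^{40}}\le9.1\times10^{-4},$$

since the middle expression increases with $r$. It follows that $\eta=\ell T/\Lambda<1/100$ and $\sum\alpha_jP_j^2\le9.1\,T/\Lambda<1/64$.

With no defects and $\gamma_0=0$, the majorants hold with $D=0$ and $G=x$. For $x\le1/16$ they then satisfy

$$\varphi_{1/2}/2\le0.24x,\qquad \varphi_{1/8}+\psi\le0.18x.$$

Put $x=\|X_*\|$. The first inequality forces $x=|z_*|$. The second gives $|z_*+i\eta|\le0.18x$. Thus $x\le\eta/0.82$ and $|z_*+i\eta|\le0.22\eta$, which proves Proposition 2. ∎

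## Appendix B. Proof of Theorem 2

**Frozen blocks.** Fix $w$, and put $\bar s=\theta(1-\rho)/(2\sqrt\rho)$ and $\bar t=\rho^{-1/2}$. For $j<N$, equation (2) reads $t=\Psi(t)$, where

$$\Psi_j=s_j+\rho_jt_{j-1}+s_j\rho_jt_{j-1}t_j.$$

Let $\widehat\Psi$ be obtained by replacing $s_j$, $\rho_j$ and $t_0$ with $\bar s$, $\rho$ and $1$. Both maps preserve the polydisc $|t_j|\le\bar t$, because $2\bar s+\sqrt\rho\le\bar t$. On that polydisc their derivatives have sup norm at most

$$\nu=\rho+2\bar s\rho\bar t=\rho+\theta(1-\rho)<1.$$

They therefore have unique fixed points $t(w)$ and $\mu$ there, with $\mu\ge0$.

Let $\hat t^{\,n}$ be the Newton iterates for $\widehat\Psi$ from $0$. We follow the cone-vector argument of [16]. Suppose that $0\le\hat t^{\,n}\le\mu$ and $\mu-\hat t^{\,n}\le2^{-n}\bar t\,\mathbf 1$ componentwise. Since $\widehat\Psi$ is quadratic,

$$\mu-\hat t^{\,n+1}=\tfrac12\big(I-\widehat\Psi'(\hat t^{\,n})\big)^{-1}\big(\widehat\Psi'(\mu)-\widehat\Psi'(\hat t^{\,n})\big)(\mu-\hat t^{\,n}).$$

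Both matrix factors are nonnegative, and $\widehat\Psi'(\mu)\mathbf 1\le\mathbf 1$. The right side therefore lies between $0$ and $2^{-n-1}\bar t\,\mathbf 1$.

For either map, a Newton increment is the Neumann series of the derivative applied to the residual. The first residual is the constant term of the map. Each later residual is the quadratic part evaluated at the previous increment. By induction, the increments for $\widehat\Psi$ are nonnegative, and they dominate the moduli of the increments for $\Psi$. This closes the induction on $\hat t^{\,n}$.

The iterates $t^n$ for $\Psi$ thus stay in the polydisc and converge to $t(w)$, with

$$\|t^n-t(w)\|_\infty\le2^{-n}\bar t. \tag{8}$$

Since $\rho\ge1/3$, we have $|s_jt_j|\le\theta$ and $|s_j\rho_jt_{j-1}|\le\theta$ throughout. Hence $A_j,B_j\ne0$, and the frozen blocks compute these iterates. In the cavity layer $|B_N|\ge1-\theta$, so $t_N$ is a uniformly bounded Lipschitz function of $t_{N-1}$. The bound (8) therefore extends to $t_N$ with a constant factor.

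**Full blocks.** All constants below depend only on $\rho$, $\theta$ and $c$. The Jacobian of (2) with respect to $t$ has a uniformly bounded inverse at $t(w)$, by the bounds $\nu<1$ and $|B_N|\ge1-\theta$. In particular, $t(w)$ is uniformly Lipschitz.

At the mode, the Schur complement of this block in the Jacobian of (2)–(3) is $F'(w_*)$. The full Jacobian therefore has a uniformly bounded inverse. Each equation involves only $w$ and at most two of the $t_j$, so the second derivatives are also uniformly bounded in the sup norm.

At the mode, $(1+s_jt_j)B_j=1+s_j^2$ and $|s_j|\le\theta$. The factors $1+s_jt_j$ and $B_j$ are therefore bounded away from zero in a neighborhood of uniform size, and Proposition 1 applies there.

By Taylor's formula there is a constant $J\ge1$ such that a full block maps any error $e\le1/(2J)$ in $(t,w)$ to an error at most $Je^2$. By (8) and the Lipschitz bound on $t(w)$, we can choose $c_0$ and $M_0$ so that the error entering the first full block is at most $1/(2J)$. After $M$ full blocks it is at most $2^{-2^M}/J$. ∎
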